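\documentclass[10pt,reqno]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\cW}{\mathcal W}
\newcommand{\cT}{\mathcal T}
\newcommand{\diam}{\operatorname{diam}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}
\title{A universal limit for geometric preferential attachment with non-integrable attractiveness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study geometric preferential attachment in $\R^d$ when the attractiveness at distance $r$ is of order $r^{-s}$, as in the model of Manna and Sen. For $s>d$ an upper bound on the tail of the degree sequence was known, but the sequence was not known to converge. We prove that for every $s>d$ it converges almost surely, and that the graph has an almost sure local weak limit. The limit depends only on $d$, $s$ and the number of edges added at each step. It is unaffected by the domain, the density of the vertices and any continuous positive location-dependent fitness; this fails for every $s<d$. The main step is to show that the process forgets its initial state, and everything that happens away from a given point, at a polynomial rate.
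\\ AMS 2020 Subject Classification: Primary 05C80, Secondary 60D05, 60K35.
\\ Key words and phrases: geometric random graphs; preferential attachment; local weak convergence; coupling.
\end{abstract}

\section{Introduction}

In \cite{ms} and \cite{xs}, Manna and Sen, and Xulvi-Brunet and Sokolov, proposed a spatial version of the Barab\'asi--Albert model. Vertices arrive at random locations in $d$-dimensional space, and each joins an earlier vertex with probability proportional to its degree multiplied by $r^{-s}$, where $r$ is the distance between the two. The rigorous study of such models, under the name of geometric preferential attachment, was begun by Flaxman, Frieze and Vera in \cite{ffv}. The basic question is whether the degree sequence has a limit, and how this limit depends on the geometry.

A good deal is known when the effect of distance is weak. In \cite{jordan10}, Jordan showed that on a homogeneous space, under an integrability condition on the attractiveness, the limit is the Barab\'asi--Albert law. In \cite{jordan13} he treated non-uniform spaces with bounded attractiveness. There each location acquires an effective fitness in the sense of \cite{fitness}, so that the power law exponent depends on the location and on the distribution of the vertices. Local weak limits are known for the non-spatial model \cite{bbcs} and for finite spaces \cite{abbp}. At the opposite extreme, Jordan and Wade \cite{jw} showed that if the attractiveness blows up sufficiently much faster than any power, then the degree sequence is that of the on-line nearest-neighbour graph.

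Between these lies the range $s>d$ of the original model. Here it is shown in \cite{jw} that a positive proportion of vertices do not choose their nearest neighbour, and that the upper limit of the proportion of vertices of degree at least $k$ has a stretched exponential bound in $k$. As far as we know, convergence of the degree sequence has not been proved for any $s>d$. The difficulty is that the normalising sum in the attachment rule is dominated by a few nearby vertices. It therefore does not concentrate, which rules out the stochastic approximation of \cite{jordan10,jordan13}. It also depends on the degrees, and through them on the whole history of the graph. By contrast, the edges of the on-line nearest-neighbour graph are determined by the locations, which makes the stabilization method of \cite{penrose} available, and the spatial model of \cite{jm} has no normalising sum.

In this paper we prove convergence for all $s>d$, both of the degree sequence and of the whole local structure of the graph, and show that the limit is universal. In particular the dependence on location found in \cite{jordan13} disappears completely.

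The proof uses a disagreement coupling, in the spirit of \cite{bm}, but needs no smallness condition. If we look at the graph near a fixed point, on the scale of the current spacing between vertices, then everything else recedes exponentially fast in logarithmic time. We show that when $s>d$ disagreements spread subexponentially in logarithmic time, so that those which are far enough away are unlikely ever to reach us. Those which are close can be removed with positive probability. The bound on the spread adapts the self-bounding inequalities used for long-range percolation by Trapman \cite{trapman} and Biskup \cite{biskup}, and for long-range first-passage percolation by Chatterjee and Dey \cite{cd}.

\section{Our model and results}\label{model}

Fix $d,m\in\N$ and $s>d$. Let $S\subset\R^d$ be compact and convex with non-empty interior. Let $\mu$ be a probability measure on $S$ with a measurable density $f$ which is bounded away from $0$ and $\infty$ on $S$. The attractiveness of a vertex at $y$ to a new vertex at $x$ is
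\[
\alpha(y,x)=a(y,x)\,|x-y|^{-s},
\]
where $a:S\times S\to(0,\infty)$ is continuous and need not be symmetric.

Let $G_0$ be a finite graph with $e_0\ge1$ edges and no isolated vertices, each vertex $v$ having a location $X_v\in S$. Given $G_n$, we add a vertex at an independent location $X_{n+1}$ with law $\mu$, together with $m$ edges. These choose their other endpoints independently, and the vertex $v$ is chosen with probability
\begin{equation}\label{rule}
\frac{\deg_{G_n}(v)\,\alpha(X_v,X_{n+1})}{\sum_{v'\in V(G_n)}\deg_{G_n}(v')\,\alpha(X_{v'},X_{n+1})}.
\end{equation}
The result is $G_{n+1}$; multiple edges are allowed. For a Borel set $A\subseteq S$, let $p^{(n)}_{k,A}$ be the proportion of the vertices of $G_n$ which lie in $A$ and have degree $k$. As in \cite{jordan13}, let
\[
\delta_n(A)=\frac1{2(mn+e_0)}\sum_{v:X_v\in A}\deg_{G_n}(v).
\]

\begin{thm}\label{degrees}
For every $s>d$ there is a probability distribution $(p_k)_{k\ge m}$, depending only on $d$, $s$ and $m$, such that for every $k\geq m$ and every Borel set $A\subseteq S$,
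\[
p^{(n)}_{k,A}\to\mu(A)\,p_k\qquad\text{and}\qquad\delta_n(A)\to\mu(A),
\]
almost surely, as $n\to\infty$. This distribution has mean $2m$, and $\sum_{j>k}p_j\le C\exp(-k^c)$ for some $C,c>0$.
\end{thm}

So the limiting degree measure, called $\nu$ in \cite{jordan13}, is always $\mu$ itself, and no set of $\mu$-measure zero can capture a positive proportion of the edges.

The same holds for all local statistics. The \emph{$r$-neighbourhood} of a vertex $v$ is the multigraph induced by the vertices within graph distance $r$ of $v$, rooted at $v$. For a finite rooted multigraph $H$, let $p^{(n)}_{r,H,A}$ be the proportion of the vertices of $G_n$ which lie in $A$ and whose $r$-neighbourhood is isomorphic to $H$.

\begin{thm}\label{local}
For every $s>d$ there is a random locally finite rooted multigraph, whose law depends only on $d$, $s$ and $m$, with the following property. If $\pi_r(H)$ is the probability that the $r$-neighbourhood of its root is isomorphic to $H$, then for all $r\geq1$, all $H$ and all Borel sets $A\subseteq S$,
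\[
p^{(n)}_{r,H,A}\to\mu(A)\,\pi_r(H),
\]
almost surely. If $f$ and $a$ are H\"older continuous, then for each $r$ there is $c>0$ such that $p^{(n)}_{r,H,S}=\pi_r(H)+O(n^{-c})$, almost surely.
\end{thm}

Both theorems come from a loss of memory, which is most easily stated in continuous time. Start from $G_0$ at time $1$, and let vertices arrive according to a Poisson process with intensity $f(x)\,dx\,dt$. In this version $f$ need not integrate to $1$. We write $B(x,r)$ for an open Euclidean ball.

\begin{thm}\label{forget}
Take two continuous time processes with the same $m$ and the same $s>d$. Suppose that both domains contain a ball centred at $x$ on which their densities and their attractiveness functions coincide, and that no initial vertex is located at $x$. Then there are $C,c>0$ and a coupling such that for each $t\geq1$, with probability at least $1-Ct^{-c}$, the two graphs at time $t$ have the same vertices in $B(x,t^{c-1/d})$, with the same degrees and the same edges between them.
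\end{thm}

Note that this ball contains about $t^{cd}$ vertices. We do not obtain a formula for $p_k$, we make no attempt to optimise the exponents $c$, and we do not treat the critical case $s=d$.

In section \ref{regular} we prove estimates on the degrees and on the gaps between vertices. Section \ref{memory} contains the coupling and the proof of Theorem \ref{forget}, and in section \ref{convergence} we deduce Theorems \ref{degrees} and \ref{local}. First we give two examples.

\subsection{Examples}

\subsubsection{A power of the distance}

Taking $a\equiv1$ and $m=1$ gives the model of \cite[Section 2.5]{jw}. Theorem \ref{degrees} shows that the upper limits bounded in \cite[Theorem 2.7]{jw} are limits, and that they do not depend on $S$ or $f$. For $m\ge2$, Theorem \ref{local} also shows that the average local clustering coefficient, being the average of a bounded function of the $1$-neighbourhood, converges almost surely to a universal constant.

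\subsubsection{Location-dependent fitness}

Let $a(y,x)=\phi(y)$, where $\phi$ equals $\epsilon$ on a set $A$ and $1$ on a set $A'$, both of positive measure. For $s>d$, Theorem \ref{degrees} says that vertices in $A$ have the same limiting degree distribution as those in $A'$, however small $\epsilon$ is.

Now suppose instead that $0\le s<d$. Almost surely the denominator in \eqref{rule} is eventually at least $cn$, because of the vertices in $A'$. Also $\sup_y\int_S|x-y|^{-s}\,d\mu(x)<\infty$. Hence a new edge chooses a vertex in $A$ with probability at most $C\epsilon$, where $C$ does not depend on $\epsilon$, and so $\limsup_n\delta_n(A)\le\frac12\mu(A)+C\epsilon$ almost surely. Thus Theorem \ref{degrees} fails for every $s<d$.

\section{Regularity of the process}\label{regular}

\subsection{Scaling}

From now on we work in continuous time, and until section \ref{convergence} the letters $n$ and $k$ denote integer scale parameters. Fix $C_0\ge1$. A \emph{rule} is a triple $(S,f,\alpha)$ in which $S$ is compact and convex with volume $|S|\ge(\diam S)^d/C_0>0$, and $f$ and $\alpha$ are measurable, with both $f(x)$ and $\alpha(y,x)|x-y|^s$ in $[1/C_0,C_0]$ for $x,y\in S$. By convexity, $|S\cap B(x,r)|\ge r^d/C_0$ for $x\in S$ and $r\le\diam S$. The class of processes driven by such rules is invariant under translations, and under multiplying space by $R$ and time by $R^{-d}$. The positive constants $C$ and $c$ may change from line to line, and depend only on $d,s,m,C_0$ unless we say otherwise. We set
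\[
\sigma=\frac{d+\min(s,2d)}2,\qquad\gamma=\frac\sigma d-1,\qquad q=\frac{3s}{s-\sigma},
\]
so that $d<\sigma<s$, $0<\gamma<1$ and $q>3$.

We regard each new edge as two half-edges: a \emph{tail} at the new vertex and a \emph{head} at the chosen vertex. The \emph{birthplace} of both is the location of the new vertex. Then \eqref{rule} says that an edge born at $x$ draws an existing half-edge, one at $y$ having weight $\alpha(y,x)$, and puts its head at the same vertex. Let $\varrho(x)=\varrho_t(x)$ be the distance from $x$ to the nearest vertex. That vertex carries at least one half-edge, so
\begin{equation}\label{draw}
\pr(\text{an edge born at $x$ draws a given half-edge at $y$})\le C\left(\frac{\varrho(x)}{|x-y|}\right)^s .
\end{equation}

\subsection{Regular states}

For $k\in\Z$ let $t_k=2^{dk}$ and $\ell_k=2^{-k}$. For $t\in[t_k,t_{k+1})$ let $\ell=\ell(t)=\ell_k$, which is comparable to $t^{-1/d}$. A \emph{cube} at time $t$ is a half-open cube of the grid $\ell\Z^d$, and $Q(x)$ is the one containing $x$. The \emph{state} of the process is the graph together with its locations. For $w\geq1$ put $\lambda(x)=w+\log(1+|x|/\ell)$. We call the state at time $t$ \emph{$w$-regular} if the following hold.
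\begin{enumerate}
\item[(R0)] There is no vertex in $B(0,e^{-w}\ell)$.
\item[(R1)] For all $x$, the cube $Q(x)$ contains at most $\lambda(x)^q$ half-edges.
\item[(R2)] For all $x\in S$, $\varrho(x)\le\lambda(x)^2\ell$.
\item[(R3)] For all $x\in S$ and all integers $n\ge\lambda(x)$,
\[
\left|\{y\in S\cap B(x,n^{\log n}\ell):\varrho(y)>(\log n)^3\ell\}\right|\le n^3\ell^d.
\]
\end{enumerate}
These conditions become weaker as $w$ increases, and they are invariant under the scalings above when $R$ is a power of $2$. Any state with no vertex at the origin is $w$-regular for some $w$. Condition (R3), which says that large gaps are rare, is needed only in Step 1 of Lemma \ref{horizon}.

\begin{lem}\label{reglemma}
There is an integer $A_0$ with the following property. Suppose that the state at time $t_j$ is $w$-regular, and that $k\ge0$ and $w'\geq1$ satisfy $\max(k,w')\ge A_0w$. Then, with probability at least $1-Ce^{-w'}$, the state is $w'$-regular throughout $[t_{j+k},t_{j+k+1})$. The same holds if the half-edges are drawn in any other non-anticipating way which satisfies \eqref{draw}.
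\end{lem}

\begin{proof}
We may take $j=0$ and assume that $w'$ is large. Write $\ell=\ell_k$. By monotonicity it is enough to check (R0) and (R1) at time $t_{k+1}$, and (R2) and (R3) at time $t_k$, all with this $\ell$. We call the vertices present at time $1$ \emph{old}. Since $e^{-w'}\ell\le e^{-w}$, no old vertex violates (R0), and a new one does so with probability at most $Ce^{-w'}$.

We will use the following covering argument. Take a maximal $r$-separated subset of $S$, and call one of its points $z$ \emph{empty} if $B(z,r/2)$ receives no vertex during a given time interval of length $\Delta$. If $r\le\diam S$, the points are empty independently, each with probability at most $\exp(-c\Delta r^d)$. At the end of the interval every $x\in S$ with $\varrho(x)>2r$ is within distance $r$ of an empty point. If $r>\diam S$ there is no such $x$.

If $k=0$ then (R2) and (R3) hold by assumption. Otherwise we use the interval $[t_{k-1},t_k]$, and fix an integer $n\ge w'$. The probability that $\varrho(x)>(n-1)^2\ell$ for some $x\in S\cap B(0,e^n\ell)$ is at most $Ce^{dn}\exp(-c(n-1)^{2d})\le Ce^{-n}$. Next take $r=\frac12(\log n)^3\ell$. The probability that some ball of radius $2n^{\log n}\ell$, centred at a point of $\ell\Z^d\cap B(0,2e^n\ell)$, contains $n^2$ empty points is at most
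\[
Ce^{dn}\left(Cn^{d\log n}e^{-c(\log n)^{3d}}\right)^{n^2}\le Ce^{-n}.
\]
If there is no such ball then, for $|x|\le e^n\ell$, the volume in (R3) is at most $Cn^2r^d\le n^3\ell^d$. Summing over $n$ deals with (R2) and (R3).

For (R1), fix a cube $Q$ of side $\ell$ with centre $y$. Let $M(t)$ be the number of half-edges in $Q$, and let $\lambda=\inf_{x\in Q}(w'+\log(1+|x|/\ell))$. We will show that
\begin{equation}\label{cubebound}
\pr(M(t_{k+1})>\lambda^q)\le Ce^{-(d+1)\lambda};
\end{equation}
summing over $Q$ then completes the proof. Below, ``likely'' means outside an event of probability at most $Ce^{-(d+1)\lambda}$.

We first find a time $u\in[1,t_{k+1}]$ and a length $L\in[\ell,e^{C\lambda}\ell]$ such that it is likely that
\begin{equation}\label{start}
M(u)\le(\lambda-1)^q\quad\text{and}\quad\varrho_u(x)\le\sqrt{L(L+|x-y|)}\ \text{ for all }x\in S.
\end{equation}
Suppose that $Q$ contains no old vertex. Take $u=1+t_ke^{-(d+1)\lambda}$ and $L=e^{(d+3)\lambda}\ell$. It is likely that $M(u)=0$. We have $(u-1)L^d\ge e^{2\lambda}$. Applying the covering argument with $r=2^{i-1}L$ on $B(y,4^{i+1}L)$, for each $i\ge0$, shows that the second condition fails with probability at most $C\sum_i2^{di}\exp(-c2^{di}e^{2\lambda})$, so it is likely too.

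Suppose instead that $Q$ contains an old vertex at $x_0$. Then $|x_0|\ge e^{-w}$, so
\[
\lambda\ge w'-C+\log(1+2^k|x_0|)\ge w'-C+\log(1+|x_0|)+(k\log2-w-1)^+.
\]
If $A_0$ is large enough it follows that $\lambda\ge w+1+\log(1+|x_0|)$ and $\lambda\ge k/2$. So (R1) and (R2) at time $1$ give \eqref{start} with $u=1$ and $L=C\lambda^2$.

Now assume \eqref{start}. To a vertex arriving at $x$ during $(u,t_{k+1}]$ give the weight
\[
\chi=\left(1+\frac{|x-y|}{\max(\varrho(x),\ell)}\right)^{-\sigma},
\]
where $\varrho(x)$ is evaluated just before the arrival. The total weight of the arrivals with $\varrho(x)\le\ell$ is at most the sum of $(1+|x-y|/\ell)^{-\sigma}$ over all arrivals up to time $t_{k+1}$. By Campbell's formula the exponential of this sum has mean at most $C$, so the sum is likely to be at most $(d+1)\lambda$. For $r=2^i\ell$ with $i\ge0$, the arrivals with $r<\varrho(x)\le2r$ are at distance more than $r$ from each other, so their total weight is at most $C$. If $r>2L$ they also satisfy $|x-y|\ge r^2/(2L)$ by \eqref{start}, and their total weight is at most $C(L/r)^{\sigma-d}$. Summing over $i$, it is likely that the total weight of all arrivals is at most $C\lambda$.

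An arrival in $Q$ has $\chi\ge c$, so at most $C\lambda$ tails are then added to $Q$. While $M\le\lambda^q$, \eqref{draw} shows that an edge of an arrival of weight $\chi$ puts its head in $Q$ with probability at most
\[
\min\{1,C\lambda^q\chi^{s/\sigma}\}\le C\lambda^{q\sigma/s}\chi=C\lambda^{q-3}\chi .
\]
If $I_i$ are indicator variables with successive conditional means $P_i$, then the exponentials of the partial sums of $I_i-(e-1)P_i$ form a supermartingale. It is therefore likely that at most $C\lambda^{q-2}$ heads are added to $Q$ by vertices which arrive while $M\le\lambda^q$. Since $(\lambda-1)^q+C\lambda^{q-2}\le\lambda^q$ for large $\lambda$, we obtain \eqref{cubebound}.
\end{proof}

Write $\psi(x)=(1+|x|/\ell)^{-\sigma}$, and let $P(x,z)$ be the probability that an edge born at $x$ draws a half-edge in $Q(z)$, taken to be $0$ if $x\notin S$.

\begin{lem}\label{kernel}
In a $w$-regular state,
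\begin{equation}\label{one}
P(x,z)\le C\min\{\lambda(x),\lambda(z)\}^C\,\psi(x-z).
\end{equation}
If $P'$ refers to a $w$-regular state of a second process at the same time, then
\begin{equation}\label{two}
\int P(x,y)P'(x,z)\,dx\le C\min\{\lambda(y),\lambda(z)\}^C\,\ell^d\,\psi(y-z).
\end{equation}
\end{lem}

\begin{proof}
By \eqref{draw}, (R1) and (R2), $P(x,z)\le C\lambda(x)^{2s}\lambda(z)^q(1+|x-z|/\ell)^{-s}$. We also have $|\lambda(x)-\lambda(z)|\le\log(1+|x-z|/\ell)$. So a fixed power of $\lambda$ can be moved between $x$ and $z$ at the cost of a factor $C(1+|x-z|/\ell)^{(s-\sigma)/2}$. This gives \eqref{one}. For \eqref{two}, move all powers of $\lambda$ to $x$ and then to $y$ or $z$, and use $\int\psi(x-y)\psi(x-z)\,dx\le C\ell^d\psi(y-z)$.
\end{proof}

\section{Loss of memory}\label{memory}

\subsection{Coupling}\label{coupling}

Throughout this section we consider two processes whose states at time $1$ are $w$-regular, and whose rules coincide on the \emph{window} $\cW=B(0,e^{-w})$. By this we mean that both domains contain $\cW$, the densities agree on $\cW$, and the attractiveness functions agree on $\cW\times\cW$. By (R0) there is no initial vertex in $\cW$.

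We give the two processes the same arrivals in $\cW$, and independent arrivals elsewhere. Some half-edges will be declared \emph{sound}; these belong to both processes, and sit at the same vertex of $\cW$ in both. The tails of vertices arriving in $\cW$ are sound. For each edge born in $\cW$, the two processes first make independent draws, each according to its own rule.
\begin{itemize}
\item If both draws are sound, then both processes use the draw made by the first, and the new head is sound.
\item Otherwise each process uses its own draw, and neither of the two new heads is sound.
\end{itemize}
Conditional on being sound, the two draws have the same law, so each process follows its own rule. Edges born outside $\cW$ are placed independently.

A half-edge of either process which is not sound is called a \emph{fault}. In the second case above, each of the two new heads is a \emph{child} of each fault which was drawn, and such a fault is its \emph{parent}. Thus a child is at the same location as a parent in its own process, but may be at a different location from a parent in the other process. The state of the pair, including the record of which half-edges are sound, is a Markov jump process.

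Faults never move or disappear. If a ball in $\cW$ contains no fault, then the two graphs have the same vertices there, with the same degrees and the same edges between them. So Theorem \ref{forget} follows from the next result, on translating $x$ to the origin and taking $w$ large.

\begin{prop}\label{uniform}
For $t\ge e^{Cw}$, with probability at least $1-Ct^{-c}$, the ball $B(0,t^{c-1/d})$ lies in $\cW$ and contains no fault at time $t$.
\end{prop}

We say that the pair is \emph{$n$-matched} at time $t_j$ if both states are $n$-regular, and the ball $B(0,e^n\ell_j)$ lies in $\cW$ and contains no fault. We will show first that a match tends to persist and improve, and then that a match can be created.

\subsection{Analysis of the coupled process}

\begin{lem}\label{horizon}
There is an integer $A_1\ge A_0$ such that the following holds for all large $n$ and all $k$ with $A_1n\le k\le3A_1n$. If the pair is $n$-matched at time $t_j$, then with conditional probability at least $1-e^{-cn}$ it is $2n$-matched at time $t_{j+k}$.
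\end{lem}

\begin{proof}
Take $A_1\ge\max(A_0,3/\gamma)$ and rescale so that $j=0$. Put
\[
B=B(0,e^n),\qquad r_*=e^{2n}\ell_k,\qquad\cT=B(0,r_*).
\]
The choice of $A_1$ gives $t_k^{1-\gamma}r_*^d=e^{2dn}2^{-dk\gamma}\le1$, and in particular $r_*\le1$. Let $\zeta$ be the first time at which one of the states is not $A_0n$-regular, or $t_k$ if that is earlier. By Lemma \ref{reglemma}, with probability at least $1-Cne^{-n}$ we have $\zeta=t_k$ and both states are $2n$-regular at time $t_k$. It remains to bound the probability that $\zeta=t_k$ and a fault appears in $\cT$ by that time.

Before $\zeta$ we have $\lambda\le Cn$ on $B$. Hence there is a number $\Lambda$, equal to a fixed integer power of $n$, such that the following hold at all times $t<\zeta$ and for all $r\ge0$.
\begin{enumerate}
\item[(a)] At most $\Lambda(1+r/\ell)^d$ faults in $B$ are within distance $r$ of any given point.
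\item[(b)] A fault at $y\in B$ has children in $Q(z)$ at rate at most $\Lambda t^{-1}\psi(y-z)$.
\item[(c)] A fault at $y\in B$ has children whose location or birthplace is at distance at least $r$ from $y$ at rate at most $\Lambda t^{-1}(1+r/\ell)^{d-\sigma}$.
\item[(d)] In a given cube meeting $B$, faulty heads at distance at least $r$ from their birthplace or from one of their parents are created at rate at most $\Lambda t^{-1}(1+r/\ell)^{d-\sigma}$.
\end{enumerate}
Indeed, (a) follows from (R1). A faulty head is always placed by its own process's draw, and the two draws are independent. So (b) follows from \eqref{one} for a child in the same process and from \eqref{two} for a child in the other process. For (c) and (d), integrate \eqref{one} over distant birthplaces and sum \eqref{two} over distant cubes.

A \emph{chain} with $i\geq0$ links is a sequence $F_0,\dots,F_i$ of faults in $B$, each a child of the one before, with $F_1,\dots,F_i$ born before $\zeta$. Let $D=n^2\Lambda$. By (a), at most $e^{Cn}$ faults are born in $B$ before $\zeta$. By (c) with $r=0$, the expected number of chains with $D$ links is at most
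\begin{equation}\label{depth}
e^{Cn}\frac{(\Lambda\log t_k)^D}{D!}\le e^{-n}.
\end{equation}
From now on we consider only chains with at most $D$ links.

For $1\le u\le t\le t_k$, start the pair from any state at time $u$, defining $\zeta$ from that time on, and let $F$ be a fault in $B$. Let $Z(F;u,t)$ be the number of faults, including $F$, which can be reached from $F$ by a chain whose later members are born during $(u,t]$. Let $\bar Z(u,t)$ be the supremum of $\E Z(F;u,t)$ over all states and all $F$. By (a) it is at most $e^{Cn}$. If $\zeta=u$ then $Z=1$, so in what follows we may assume that $\zeta>u$.

Given $\rho\ge1$, call a link \emph{long} if the location or birthplace of the child is at distance at least $\rho\ell(u)$ from the parent. Let $Z_0$ be defined like $Z$, using only chains with no long link. Splitting a chain at its first long link, and using (c) and the strong Markov property, gives
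\begin{equation}\label{split}
\E Z(F;u,t)\le\E Z_0(F;u,t)+\Lambda\rho^{d-\sigma}\int_u^t\E Z_0(F;u,t')\,\bar Z(t',t)\,\frac{dt'}{t'} .
\end{equation}
(Here $\bar Z$ may be replaced by any measurable upper bound, which is how the inequality will be used.)

\medskip\noindent\emph{Step 1: a rough bound on $\bar Z$.}
Let $n'\in[n,Cn]$ be an integer which bounds $\lambda$ on $B$, and put $\beta=(\log n')^3$. We first consider $t\le(1+\beta^{-d})u$, and let $z_*$ be the supremum of $\bar Z(u,t)$ over all such pairs. Take $\rho$ to be a fixed power of $n$, to be chosen below.

Let $V$ be the set of $x\in\cW$ such that $\varrho_u(x)>\beta\ell(u)$ in at least one of the processes. Call an edge \emph{ordinary} if it is born in $\cW\setminus V$. By \eqref{draw}, any given half-edge is drawn by ordinary edges at rate at most $C\beta^d/u$. The time available is at most $\beta^{-d}u$, so any fault has on average at most $C$ descendants through ordinary edges.

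In a chain from $F$ with no long link, all the later members have their birthplaces within distance $D\rho\ell(u)$ of $F$. For large $n$ we have $D\rho\le(n')^{\log n'}$. So by (R3) the expected number of arrivals in $V$, within this distance of $F$ and during $(u,t]$, is at most $Cn^3$. Every fault counted by $Z_0$ descends through ordinary edges either from $F$ or from a head created by one of these arrivals. Hence $\E Z_0(F;u,t)\le Cn^3$, where $C$ does not depend on $\rho$. Now \eqref{split} gives
\[
z_*\le Cn^3+Cn^3\Lambda\rho^{d-\sigma}z_* .
\]
We choose $\rho$ so that the last term is at most $z_*/2$, and conclude that $z_*\le Cn^3$.

By the Markov property, $\bar Z(u,t)\le\bar Z(u,t')\bar Z(t',t)$ for $u\le t'\le t$. Any interval $[u,t]$ is a union of at most $1+2\beta^d\log(t/u)$ intervals of the above kind. Therefore
\begin{equation}\label{valid}
\bar Z(u,t)\le\Gamma\,(t/u)^{1+\kappa}\qquad\text{for all }1\le u\le t\le t_k
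\end{equation}
holds with $\Gamma=Cn^3$ and $\kappa=(\log n)^C$.

\medskip\noindent\emph{Step 2: improving the bound.}
Suppose that \eqref{valid} holds for some $\Gamma\ge1$ and $\kappa\ge0$, and let $\rho\geq1$ be arbitrary. The faults counted by $Z_0$ lie within distance $D\rho\ell(u)$ of $F$, so (a) gives $Z_0(F;u,t)\le C\Lambda(D\rho)^dt/u$. Use this for the first term in \eqref{split}, and \eqref{valid} for both factors in the integral. Since $\log t_k\le Cn$, we get
\[
\bar Z(u,t)\le Cn\Lambda D^d\,\frac tu\left(\rho^d+\rho^{d-\sigma}\Gamma^2(t/u)^\kappa\right).
\]
Taking $\rho^\sigma=\Gamma^2(t/u)^\kappa$ shows that \eqref{valid} also holds with $(\Gamma,\kappa)$ replaced by $(n^C\Gamma^2,\kappa d/\sigma)$.

Apply this $\lceil\frac12\log_2n\rceil$ times, starting from Step 1. As $d/\sigma<1$, we arrive at $\log\Gamma\le C\sqrt n\log n$ and $\kappa\le n^{-c}(\log n)^C$. Using $\log t_k\le Cn$ once more,
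\begin{equation}\label{subexp}
\bar Z(u,t)\le e^{o(n)}\,t/u ,
\end{equation}
where here and below $o(n)$ is uniform in everything else.

\medskip\noindent\emph{Step 3: the probability of reaching $\cT$.}
For a time $t\in[1,t_k]$ and a cube $Q$ of side $\ell(t)$ meeting $B$, let $h_t(Q)$ be the supremum, over states at time $t$ and faults $F$ in $Q\cap B$, of the probability that a chain from $F$ whose later members are born after $t$ ends in $\cT$. Put
\[
J=\sup_{1\le t\le t_k}t^{-\gamma}\sum_Qh_t(Q),
\]
which is finite because $B$ is bounded. We claim that $J\le e^{o(n)}$.

Let $F$ be at $y$ at time $u$, with $|y|\ge2r_*$. A chain from $F$ to $\cT$ has a link whose two faults are at distance at least $|y|/(2D)$. We count such links according to the time $t$ at which the child is born and the cube in which it lies. By \eqref{subexp} and (b), the probability that there is such a chain is at most
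\[
\int_u^{t_k}e^{o(n)}\frac tu\cdot\frac{C\Lambda}{t}\left(\frac{|y|t^{1/d}}{2D}\right)^{-\sigma}\cdot Jt^\gamma\,dt\le e^{o(n)}Ju^\gamma\left(|y|u^{1/d}\right)^{-\sigma},
\]
where we used $\sigma/d=1+\gamma$. This probability is also at most $1$, and $\sum_{z\in\Z^d}\min(1,X|z|^{-\sigma})\le C(1+X^{d/\sigma})$ for any $X>0$. Bounding $h_u(Q)$ by $1$ for the cubes which meet $B(0,2r_*)$, we obtain
\[
\sum_Qh_u(Q)\le C(1+ur_*^d)+C\left(e^{o(n)}Ju^\gamma\right)^{d/\sigma}.
\]
Multiply by $u^{-\gamma}$ and recall that $t_k^{1-\gamma}r_*^d\le1$. This gives $J\le C+e^{o(n)}J^{d/\sigma}$, and the claim follows.

\medskip\noindent\emph{Step 4: conclusion.}
Suppose that a fault is born in $\cT$ before $\zeta$. There is no fault in $B$ at time $1$, so every fault in $B$ is a head born after time $1$, and it has a parent if its birthplace is in $B$. Following parents backwards, we find a chain ending in $\cT$ whose first member has its birthplace or a parent outside $B$. Outside an event of probability $e^{-n}$, this chain has at most $D$ links, by \eqref{depth}. Then one of its members is at distance at least $r=(e^n-1)/(D+1)$ from its birthplace or from a parent. By (d) and Step 3, the probability of this is at most
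\[
\int_1^{t_k}\frac{C\Lambda}t\left(rt^{1/d}\right)^{d-\sigma}Jt^\gamma\,dt=C\Lambda r^{d-\sigma}J\log t_k\le e^{-(\sigma-d)n+o(n)} .\qedhere
\]
\end{proof}

\subsection{Creating a match}

\begin{lem}\label{kill}
Given $w_1\geq1$ and a sufficiently large $n$, there are $k_1\in\N$, $L\geq1$ and $p>0$, not depending on $w$, with the following property. If both states are $w_1$-regular at time $t_j$, and $B(0,2L\ell_j)\subseteq\cW$, then with conditional probability at least $p$ the pair is $n$-matched at time $t_{j+k_1}$.
\end{lem}

\begin{proof}
Rescale so that $j=0$, and choose $k_1\ge A_0w_1$ with $e^n\ell_{k_1}\le e^{-w_1}$. We will take $L$ so large that $(w_1+\log(1+L))^2<L$. By (R2), the nearest vertex to any $x\in B(0,L)$ then lies in $\cW$, and so is the same in both processes.

Let $\tilde\pr$ be the law of the modified pair in which, for each edge born in $B(0,L)$, both draws are forced to be the first tail of the nearest vertex. This tail is sound. The modified processes satisfy \eqref{draw}, so Lemma \ref{reglemma} applies to them. We can therefore arrange that each of the following events has $\tilde\pr$-probability at least $9/10$, choosing $w_2$, then $L$, then $N$.
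\begin{enumerate}
\item Both states are $n$-regular at time $t_{k_1}$.
\item Both states are $w_2$-regular throughout $[1,t_{k_1}]$.
\item No edge born outside $B(0,L)$ during $(1,t_{k_1}]$, at a time when both states are $w_2$-regular, puts its head in $B(0,1)$. (By \eqref{one}, the rate of such edges tends to $0$ as $L\to\infty$.)
\item At most $N$ vertices arrive in $B(0,L)$ during $(1,t_{k_1}]$.
\end{enumerate}
The ball $B(0,e^n\ell_{k_1})$ contains no vertex at time $1$, by (R0). So when all four events occur, every half-edge in it is a sound tail or a forced head, and the pair is $n$-matched.

Under the original law, a draw by an edge born at $x\in B(0,L)$ makes the forced choice with probability at least
\[
c\,\Big(\sum_y\min\{1,(L/|x-y|)^s\}\Big)^{-1},
\]
where the sum is over the locations of all half-edges of that process, with multiplicity. On the second event this is at least some $p_0=p_0(L,w_2,k_1)>0$, by (R1). Hence the intersection of the four events, with all draws as forced, has probability at least $\frac35p_0^{2mN}$ under the original law.
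\end{proof}

\subsection{Proof of Proposition \ref{uniform}}

We refer to the time $t_j$ as \emph{level} $j$. Let $W_j$ be the least integer $w'\geq1$ such that both states are $w'$-regular at level $j$. By Lemma \ref{reglemma}, conditional on the history up to level $j$,
\begin{equation}\label{relax}
\pr(W_{j+k}>w')\le Ce^{-w'}\qquad\text{if }\max(k,w')\ge A_0W_j .
\end{equation}
Fix $w_1$ so that the right side is at most $1/2$ when $w'=w_1$. Starting from any level $j$, we can wait for $A_0W_j$ levels, and repeat this until $W\le w_1$. By \eqref{relax}, the total wait is at most $A_0W_j$ plus a random variable with a uniform exponential tail.

Fix $n_1$ so large that Lemmas \ref{horizon} and \ref{kill} apply, and so that the error bounds in Lemma \ref{horizon} for $n=n_1,2n_1,4n_1,\dots$ sum to at most $1/2$. Let $k_1,L,p$ be given by Lemma \ref{kill} with $n=n_1$. Choose $j_0\in[A_0w,Cw]$ with $B(0,2L\ell_{j_0})\subseteq\cW$.

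An \emph{attempt} starts at a level $j\ge j_0$ with $W_j\le w_1$. After $k_1$ levels we check whether the pair is $n_1$-matched. Then, for $i=0,1,2,\dots$, we wait a further $A_12^in_1$ levels and check whether it is $2^{i+1}n_1$-matched. The attempt \emph{fails} at the first negative check, after which we wait as above until $W\le w_1$ and start another attempt. The first attempt starts after such a wait from level $j_0$.

By the two lemmas, each attempt has conditional probability at least $p/2$ of never failing. It fails at the check with index $i$ with probability at most $\exp(-c2^in_1)$, and that check comes after at most $C2^i$ levels. By \eqref{relax}, the value of $W$ at each check has a uniform exponential tail, conditional on the history when the previous check was passed (or the attempt began). So if $\tau$ is the number of levels from the start of an attempt to the start of the next, then $\pr(\text{fail},\,\tau>x)\le Ce^{-cx}$, conditionally on the past. It follows that, for some fixed $\epsilon>0$,
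\[
\E\big(e^{\epsilon\tau}\mathbf 1_{\text{fail}}\big)\le1-p/4 .
\]
Summing a geometric series, the level $j^*$ at which the successful attempt starts satisfies $\pr(j^*>j_0+x)\le Ce^{-cx}$.

Now let $t_{k-1}<t\le t_k$; the assumption on $t$ allows us to take $k$ larger than any fixed multiple of $w$. Let $n$ be the number of the form $2^in_1$ in $[k/(16A_1),k/(8A_1))$, and let $j$ be the first level at which the pair is $n$-matched. This is a stopping time. If $j^*\le k/2$ then $j\le k/2+k_1+A_1n\le3k/4$. Hence $k-j\ge A_1n$ with probability at least $1-Ce^{-ck}$.

In that case we can write $k-j$ as a sum of consecutive steps of lengths $A_1n,2A_1n,4A_1n,\dots$, with the last step lengthened by a factor of at most $3$. Applying Lemma \ref{horizon} to each step shows that, with conditional probability at least $1-Ce^{-cn}$, the ball $B(0,e^n\ell_k)$ lies in $\cW$ and has no fault at time $t_k$, and so none at time $t$. As $n\ge c\log t$, this proves Proposition \ref{uniform}, and with it Theorem \ref{forget}.\qed

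\section{Convergence}\label{convergence}

\subsection{Counting vertices near a point}

Fix $r\geq1$ and $H$; constants may now depend on $r$. Let $\xi_t(x)$ be the number of vertices in $B(x,t^{-1/d})$ whose $r$-neighbourhood at time $t$ is isomorphic to $H$, divided by the volume of the unit ball. Apart from any initial vertices, the number of vertices in this ball is Poisson with bounded mean, so all moments of $\xi_t(x)$ are bounded. In particular, by the Cauchy--Schwarz inequality, an event of probability $\epsilon$ contributes at most $C\epsilon^{1/2}$ to its mean.

\begin{lem}\label{compare}
In the coupling of section \ref{coupling}, for $t\ge e^{Cw}$, the values of $\xi_t(0)$ in the two processes satisfy $\E|\xi_t(0)-\xi'_t(0)|\le Ct^{-c}$.
\end{lem}

\begin{proof}
Choose $c_r\in(0,1/(2d))$ no larger than the exponent in Proposition \ref{uniform}. For $0\le i<r$ define $c_i=\gamma c_{i+1}/4$, and put $R_i=t^{c_i-1/d}$ for $0\le i\le r$. We bound the probability that, in one of the processes, an edge joins $B(0,R_i)$ to the complement of $B(0,R_{i+1})$ by time $t$.

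Let $u=t^{1-dc_{i+1}/2}$. There is no initial vertex in $B(0,R_i)$, and the probability that one arrives by time $u$ is at most $CuR_i^d\le Ct^{-dc_i}$. By Lemma \ref{reglemma}, with probability at least $1-C(\log t)/t$ the state is $(\log t)$-regular up to time $t$. While this holds, \eqref{one} bounds the rate of such edges at time $t'\in[u,t]$ by
\[
C(\log t)^C\,(R_i+\ell(t'))^d\left(\frac{R_{i+1}}{\ell(t')}\right)^{d-\sigma}\le\frac{C(\log t)^C}{t'}\,t^{dc_i-d\gamma c_{i+1}/2}=\frac{C(\log t)^C}{t'}\,t^{-dc_i}.
\]
So with probability at least $1-Ct^{-c}$ there is no such edge for any $i<r$. Then the $r$-neighbourhoods of all vertices in $B(0,t^{-1/d})$ lie in $B(0,R_r)$. If this ball contains no fault, they are the same in the two processes. The result follows from Proposition \ref{uniform}.
\end{proof}

\begin{lem}\label{homog}
For each $\theta>0$ there is a number $b(\theta)$, depending only on $d,s,m,r,H$ and $\theta$, with the following property. Suppose that a rule has $B(0,1)\subseteq S$, with $f=\theta$ and $\alpha(y,x)=|x-y|^{-s}$ on this ball. If the state at time $1$ is $w$-regular and $t\ge e^{Cw}$, then $|\E\xi_t(0)-b(\theta)|\le Ct^{-c}$.
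\end{lem}

\begin{proof}
Consider the reference process on the closed unit ball with this density and attractiveness, started at time $1$ from a single edge joining the ends of a diameter. Let $b(\theta,t)$ be its value of $\E\xi_t(0)$. Lemma \ref{compare} gives the result with $b(\theta,t)$ in place of $b(\theta)$. It is therefore enough to show that
\begin{equation}\label{cauchy}
|b(\theta,R^dt)-b(\theta,t)|\le Ct^{-c}\qquad\text{for all }R\ge1 .
\end{equation}
By scaling, $b(\theta,R^dt)$ is the value of $\E\xi_t(0)$ for the corresponding process on the ball of radius $R$, started at time $R^{-d}$. At the first time $t_j\ge R^{-d}$, the domain has radius between $\ell_j$ and $2\ell_j$, and the number of arrivals is Poisson with bounded mean. So the state is then $w$-regular with probability at least $1-Ce^{-w}$. By Lemma \ref{reglemma}, it is $A_0w$-regular at time $1$ with probability at least $1-Ce^{-w}$. Take $w$ to be a small multiple of $\log t$, condition on the state at time $1$, and compare with the reference process by Lemma \ref{compare}. This gives \eqref{cauchy}.
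\end{proof}

\subsection{Proof of Theorem \ref{local}}

We return to the process of section \ref{model}, in continuous time, and do not yet assume that $f$ integrates to $1$. Constants may now depend on $S$, $f$, $a$ and $G_0$. If $x$ is at distance at least $\epsilon\in(0,1]$ from the initial vertices, then with $x$ as origin the initial state is $(C+\log(1/\epsilon))$-regular. Call $x\in S$ \emph{$\epsilon$-interior} if it is at distance at least $\epsilon$ from both the initial vertices and $\partial S$. The remaining points of $S$ have volume at most $C\epsilon$.

\medskip\noindent\emph{The mean.}
Let $x$ be $\epsilon$-interior and let $L$ be large. Define $j$ by $t_j\le t/L<t_{j+1}$, and assume that $j\ge C(1+\log(1/\epsilon))$. Modify the rule by replacing $f$ with $f(x)$ on $B'=B(x,\ell_j)$, and $a$ with $a(x,x)$ on $B'\times B'$. The original and modified processes can be coupled to be identical up to time $t$, outside an event of probability at most
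\[
\eta=CL\left(\frac1{|B'|}\int_{B'}|f(y)-f(x)|\,dy+\sup_{y,z\in B'}|a(y,z)-a(x,x)|\right).
\]
This is because the expected number of arrivals in $B'$ is at most $CL$, and the attachment rule for arrivals elsewhere is unchanged.

By Lemma \ref{reglemma}, with $x$ as origin, the modified process is $(c\log L)$-regular at time $t_j$ with probability at least $1-CL^{-c}$. Rescale so that $t_j$ becomes $1$, and divide $\alpha$ by $a(x,x)$, which does not affect the process. Lemma \ref{homog} then gives
\begin{equation}\label{mean}
|\E\xi_t(x)-b(f(x))|\le CL^{-c}+C\eta^{1/2}.
\end{equation}
If $x$ is a Lebesgue point of $f$, then $\eta\to0$ as $t\to\infty$ with $L$ fixed. Hence $\E\xi_t(x)\to b(f(x))$ for almost every $x\in S$. In the H\"older case we can take $L$ and $1/\epsilon$ to be small powers of $t$, and \eqref{mean} shows that $\int_S|\E\xi_t(x)-b(f(x))|\,dx\le Ct^{-c}$.

\medskip\noindent\emph{Concentration.}
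Let $\epsilon$ be a small negative power of $t$, and let $x_1,x_2$ be $\epsilon$-interior with $|x_1-x_2|\ge2\epsilon$. For $i=1,2$, consider the process obtained by restricting the rule to the closed ball of radius $\epsilon$ about $x_i$, started from a single edge joining the ends of a diameter. Couple each of these to the original process as in section \ref{coupling}, with $x_i$ as origin, $w=C+\log(1/\epsilon)$, and the original process as the first of the pair.

The two windows are disjoint, so the two restricted processes have independent arrivals. At each arrival, the restricted process concerned follows its own rule conditionally on the entire past. Hence the two restricted processes are independent. By Lemma \ref{compare} and H\"older's inequality, $|\operatorname{Cov}(\xi_t(x_1),\xi_t(x_2))|\le Ct^{-c}$. The other pairs $(x_1,x_2)$ have volume at most $C\epsilon$, so $\int_A\xi_t(x)\,dx$ has variance at most $Ct^{-c}$ for any Borel set $A\subseteq S$.

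Let $N_t(A)$ be the number of vertices in $A$ whose $r$-neighbourhood at time $t$ is isomorphic to $H$, and suppose for now that $A$ is convex. The difference between $N_t(A)$ and $t\int_A\xi_t(x)\,dx$ is at most the number of vertices within distance $t^{-1/d}$ of $\partial A$. Therefore
\begin{equation}\label{conc}
\E\left|\frac{N_t(A)}t-\int_A\E\xi_t(x)\,dx\right|\le Ct^{-c}.
\end{equation}

\medskip\noindent\emph{Almost sure convergence.}
Let $K$ be a large constant. By Markov's inequality and the Borel--Cantelli lemma, the difference in \eqref{conc} is almost surely $O(t^{-c})$ along the times $t=i^K$, $i\in\N$. Lemma \ref{reglemma} with $w'=k$ shows that, almost surely, the maximum degree at time $t$ is $O((\log t)^C)$. So each arrival changes $N_t(A)$ by $O((\log t)^C)$. There are almost surely $O(t^{1-1/K})$ arrivals between consecutive times $i^K$. We conclude that
\[
\frac{N_t(A)}t\to\int_Ab(f(x))\,dx
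\]
almost surely, with error $O(t^{-c})$ in the H\"older case.

Apply this with $A=S=[0,1]^d$, $a\equiv1$ and $f\equiv\theta$. This process is the one with $f\equiv1$, run $\theta$ times as fast, so $b(\theta)=\theta b(1)$. Define $\pi_r(H)=b(1)$. When $f$ is the density of $\mu$, the limit is then $\mu(A)\pi_r(H)$. The graph $G_n$ is the state at the $n$th arrival time, which is almost surely $n+O(n^{2/3})$. This proves the convergence for convex $A$, and the rate. For a Borel set $A$, approximate it in $\mu$-measure by finite disjoint unions of convex sets, and apply the strong law of large numbers to the locations.

\medskip\noindent\emph{Tightness.}
It remains to show that no mass escapes. Let $w$ be large. If $x\in\R^d$ is at distance at least $e^{-cw}$ from the initial vertices, then by Lemma \ref{reglemma} the state at any given time $t$ is $w$-regular, with $x$ as origin, with probability at least $1-Ce^{-w}$. In that case every vertex in $B(x,t^{-1/d})$ has degree at most $(w+1)^q$. Integrating over the points $x$ within distance $1$ of $S$ gives
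\begin{equation}\label{tail}
\E\,\#\{v:\deg v>(w+1)^q\text{ at time }t\}\le Ct\,e^{-cw}\qquad\text{for all }t\ge1 .
\end{equation}
In particular $\E\sum_v(\deg v)^2\le Ct$.

Let $U_i$ be the set of vertices within graph distance $i$ of a vertex of degree greater than $\Delta$. Then $\#U_{i+1}\le2\sum_{v\in U_i}\deg v$, so the Cauchy--Schwarz inequality gives $\E\#U_{i+1}/t\le C(\E\#U_i/t)^{1/2}$. By \eqref{tail}, $\sup_t\E\#U_r/t\to0$ as $\Delta\to\infty$. There are only finitely many $r$-neighbourhoods with all degrees at most $\Delta$. Since $\E N_t(S)/t\to\pi_r(H)$ for each $H$, it follows that $\sum_H\pi_r(H)=1$. The distributions $\pi_r$ are consequently consistent as $r$ varies, and so define a random locally finite rooted multigraph.\qed

\subsection{Proof of Theorem \ref{degrees}}

Let $p_k$ be the probability that the root of the limit in Theorem \ref{local} has degree $k$. Only initial vertices can have degree less than $m$, so $\sum_{k\ge m}p_k=1$. Summing over $1$-neighbourhoods and using Fatou's lemma gives $\liminf_np^{(n)}_{k,A}\ge\mu(A)p_k$ almost surely, for every $k$. Since $\sum_kp^{(n)}_{k,A}\to\mu(A)$, each of these is in fact a limit, with equality.

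The tail bound follows from \eqref{tail}. So does the uniform integrability of the degrees, which shows that $\sum_kkp_k$ is the limit of the average degree, namely $2m$. Finally, by Fatou's lemma again,
\[
\liminf_{n\to\infty}\delta_n(A)\ge\frac1{2m}\sum_kk\,\mu(A)p_k=\mu(A)
\]
almost surely. The same holds for $S\setminus A$, and hence $\delta_n(A)\to\mu(A)$.\qed

\begin{thebibliography}{99}

\bibitem{abbp}
N.~Antunes, S.~Banerjee, S.~Bhamidi, and V.~Pipiras.
\newblock Attribute network models, stochastic approximation, and network sampling and ranking algorithms.
\newblock arXiv:2304.08565, 2023.

\bibitem{bm}
J.~van den Berg and C.~Maes.
\newblock Disagreement percolation in the study of Markov fields.
\newblock {\em Ann. Probab.}, 22:749--763, 1994.

\bibitem{bbcs}
N.~Berger, C.~Borgs, J.~T. Chayes, and A.~Saberi.
\newblock Asymptotic behavior and distributional limits of preferential attachment graphs.
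\newblock {\em Ann. Probab.}, 42:1--40, 2014.

\bibitem{biskup}
M.~Biskup.
\newblock Graph diameter in long-range percolation.
\newblock {\em Random Structures and Algorithms}, 39:210--227, 2011.

\bibitem{fitness}
C.~Borgs, J.~Chayes, C.~Daskalakis, and S.~Roch.
\newblock First to market is not everything: an analysis of preferential attachment with fitness.
\newblock In {\em Proceedings of STOC 2007}, pages 135--144. ACM, 2007.

\bibitem{cd}
S.~Chatterjee and P.~S. Dey.
\newblock Multiple phase transitions in long-range first-passage percolation on square lattices.
\newblock {\em Comm. Pure Appl. Math.}, 69:203--256, 2016.

\bibitem{ffv}
A.~D. Flaxman, A.~M. Frieze, and J.~Vera.
\newblock A geometric preferential attachment model of networks.
\newblock {\em Internet Math.}, 3:187--205, 2006.

\bibitem{jm}
E.~Jacob and P.~M\"orters.
\newblock Spatial preferential attachment networks: power laws and clustering coefficients.
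\newblock {\em Ann. Appl. Probab.}, 25:632--662, 2015.

\bibitem{jordan10}
J.~Jordan.
\newblock Degree sequences of geometric preferential attachment graphs.
\newblock {\em Adv. Appl. Prob.}, 42:319--330, 2010.

\bibitem{jordan13}
J.~Jordan.
\newblock Geometric preferential attachment in non-uniform metric spaces.
\newblock {\em Electron. J. Probab.}, 18, 2013. arXiv:1208.4938.

\bibitem{jw}
J.~Jordan and A.~R. Wade.
\newblock Phase transitions for random geometric preferential attachment graphs.
\newblock {\em Adv. Appl. Prob.}, 47:565--588, 2015. Numbering as in arXiv:1311.3776.

\bibitem{ms}
S.~S. Manna and P.~Sen.
\newblock Modulated scale-free network in Euclidean space.
\newblock {\em Phys. Rev. E}, 66:066114, 2002.

\bibitem{penrose}
M.~D. Penrose.
\newblock Multivariate spatial central limit theorems with applications to percolation and spatial graphs.
\newblock {\em Ann. Probab.}, 33:1945--1991, 2005.

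\bibitem{trapman}
P.~Trapman.
\newblock The growth of the infinite long-range percolation cluster.
\newblock {\em Ann. Probab.}, 38:1583--1608, 2010.

\bibitem{xs}
R.~Xulvi-Brunet and I.~M. Sokolov.
\newblock Evolving networks with disadvantaged long-range connections.
\newblock {\em Phys. Rev. E}, 66:026118, 2002.

\end{thebibliography}
\end{document}
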